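# LYAPUNOV FUNCTIONS AND EXPONENTIAL TAILS FOR CRYSTAL GROWTH MODELS

Claude

*Autonomous unpublished manuscript*

We give a short proof, by an explicit Lyapunov function, of the theorem of Andjel, Menshikov and Sisko that the height differences of the Gates–Westcott model are positive recurrent with exponential tails. We also reprove their theorem on finite graphs and add exponential tails to its conclusion.

**1. Introduction.** In the crystal growth model of Gates and Westcott, particles are deposited on a row of $n\ge 2$ columns, and the rate at which a column grows depends on how many of its neighbors are higher. The heights form a Markov jump process $X(t)$ on $\mathbb Z_+^n$, which goes from $x$ to $x+e_i$ at rate

$$
r_i(x)=\begin{cases}\beta_0,&\text{if neither of }x_{i-1},x_{i+1}\text{ exceeds }x_i,\\ \beta_1,&\text{if exactly one of them does},\\ \beta_2,&\text{if both do}.\end{cases}
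$$

Here $e_i$ is the $i$th unit vector, and one of two conventions is in force:

(a) Zero boundary conditions: $x_0=x_{n+1}=0$.

(b) Periodic boundary conditions: $x_0=x_n$ and $x_{n+1}=x_1$.

Write $\Delta_i=\Delta_i x=x_i-x_{i+1}$. In case (a) the boundary never exceeds a column, so in both cases the rates depend only on $\Delta_1,\dots,\Delta_{n-1}$. We assume throughout that

$$
0<\beta_0<\beta_1\le\beta_2. \tag{1.1}
$$

For the periodic model, Gates and Westcott found the invariant measure of the differences when $2\beta_1=\beta_0+\beta_2$ [3], and proved positive recurrence under restrictions involving $n$ [4]. Andjel, Menshikov and Sisko [1] obtained positive recurrence and exponential tails for all $n$ when $\beta_0<\beta_1<\beta_2$. Ezanno [2] noted that their argument allows $\beta_1=\beta_2$, and adapted it to part of the region $\beta_0<\beta_2<\beta_1$.

Our first two theorems are Theorems 1.1 and 1.2 of [1], with explicit constants. Put

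$$
\varepsilon=\frac{\beta_1-\beta_0}{2\beta_1}\in\Big(0,\frac12\Big),\qquad \alpha=\frac{\beta_1\varepsilon^n}{8n\beta_2}.
$$

THEOREM 1.1. *Assume (1.1) and periodic boundary conditions. Then $(\Delta_1X(t),\dots,\Delta_nX(t))$ is positive recurrent, and its unique invariant probability $\pi$ satisfies*

$$
\pi(|\Delta_i|\ge k)\le \alpha^{-2}e^{-\alpha k},\qquad k\ge0,\ 1\le i\le n.
$$

THEOREM 1.2. *Assume (1.1) and zero boundary conditions. Then $(\Delta_1X(t),\dots,\Delta_{n-1}X(t))$ is positive recurrent, and its unique invariant probability satisfies the same bound for $1\le i\le n-1$.*

The only earlier proof of these tails that we know is that of [1]. It uses nested inductions, couplings, an auxiliary process and exponential martingales for zero boundary conditions, and a further induction for periodic ones. In Section 3 we treat both cases at once by computing the drift of

$$
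\Delta_i^++\varepsilon\Delta_{i-1}^++\varepsilon^2\Delta_{i-2}^++\cdots,
$$

where $a^+=\max\{a,0\}$. The computation telescopes, and shows that the drift is uniformly negative when $\Delta_i>0$. Our $\alpha$ depends on $n$, so we do not answer the question in [1] about a rate of decay uniform in $n$.

The third theorem of [1] concerns discrete time chains on a finite connected graph $G=(V,E)$, with $V=\{1,\dots,n\}$. Write $i\sim j$ if $\{i,j\}\in E$. Let $Y$ be the set of vectors $x\in\mathbb Z^n$, two of them being identified when they differ by a constant vector. The coordinates $x_i-x_n$ identify $Y$ with $\mathbb Z^{n-1}$.

THEOREM 1.3. *Let $\delta,M\in(0,1)$, let $Q$ be a stochastic matrix on $Y$, and put $p_i(x)=Q(x,x+e_i)$. Suppose that for every $x\in Y$ and $i\in V$:*

(i) *$Q(x,\cdot)$ is supported on $\{x,x+e_1,\dots,x+e_n\}$.*

(ii) *$p_i(x)\ge\delta$.*

(iii) *If $j\sim i$ and $x_i>x_j$, then $p_i(x)\le p_j(x)$.*

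(iv) *If $x_i>x_j$ for all $j\sim i$, then $p_i(x)\le p_j(x)-M$ for all $j\sim i$.*

*Then the chain is positive recurrent, and $\max_i x_i-\min_i x_i$ has a finite exponential moment under its invariant probability.*

Positive recurrence is Theorem 1.3 of [1]; the exponential moment appears to be new. The proof, in Section 2, keeps three ideas from [1]: summing a convex function of the differences over the edges, piling particles on a column until (iv) applies, and working down from a highest column through increasing scales. The multistep drift estimate of [1] is replaced by a one-step estimate for a corrected function.

The general tools we use are classical. Theorem 2.1 below is a geometric drift criterion (see [8]), and the passage from a function with bounded increments to its exponential goes back at least to Hajek [5]. Adding a correction term is the perturbed Lyapunov function method (see [7]), and our convex function is a discrete form of Huber's [6]. Sums of exponentials and their mirror images are familiar potentials in balanced allocation [9]. No result of these works, or of [1], is assumed.

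EXAMPLE. Multiplying all rates by a constant changes neither the invariant measures of the Gates–Westcott model nor $\varepsilon$ and $\alpha$. We therefore assume from now on that $n\beta_2=1$. The process of differences then has generator $Q-I$, where $Q$ is the stochastic matrix on $Y$ satisfying (i) with $p_i=r_i$. It is the $Q$-chain run at the times of a rate one Poisson process, so the two have the same invariant probabilities and one is positive recurrent if the other is.

Take for $G$ the path or the cycle (a single edge if $n=2$). If $i\sim j$ and $x_i>x_j$, then $r_i\le\beta_1\le r_j$, and a column higher than all its neighbors has rate $\beta_0$. So (i)–(iv) hold with $\delta=\beta_0$ and $M=\beta_1-\beta_0$.

Thus Section 2 alone proves all three theorems, apart from the explicit constants. A reader interested only in Theorems 1.1 and 1.2 may instead pass to Section 3 right after inequality (2.1).

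**2. Positive recurrence on a finite graph.** For a stochastic matrix $Q$ we write $L=Q-I$. A matrix on $Y$ satisfying (ii) is irreducible, since $-e_i=\sum_{j\ne i}e_j$ in $Y$. We begin with two standard facts.

THEOREM 2.1. *Let $Q$ be an irreducible stochastic matrix on a countable set. Let $W\ge0$ be a function with finite sublevel sets such that $LW\le-\kappa W+C$, where $0<\kappa<1$ and $C\ge0$. Then the chain is positive recurrent, its unique invariant probability satisfies $\pi(W)\le C/\kappa$, and*

$$
Q^mW\le(1-\kappa)^mW+C/\kappa,\qquad m\ge0.
$$

PROOF. The last inequality follows by iteration. It shows that the measures $\mu_T=T^{-1}\sum_{m=0}^{T-1}Q^m(x,\cdot)$ satisfy $\limsup_T\mu_T(W)\le C/\kappa$, so they are tight. Since $\|\mu_TQ-\mu_T\|_1\le2/T$, any limit point $\pi$ is an invariant probability, and $\pi(W)\le C/\kappa$ by Fatou's lemma. Irreducibility gives positive recurrence and uniqueness. $\square$

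Second, suppose that a function $F$ changes by at most $b$ in one step of a chain, and that $0<\theta\le1/b$. Since $e^s\le1+s+s^2$ for $|s|\le1$, we have

$$
Le^{\theta F}\le\theta e^{\theta F}(LF+\theta b^2). \tag{2.1}
$$

For the rest of this section we assume the hypotheses of Theorem 1.3. Let $\rho=\delta/2$ and, for $u\in V$, let

$$
d_u=\sum_{w\sim u}(x_w-x_u+1)^+,\qquad g_u=\rho^{d_u}.
$$

Thus $d_u=0$ exactly when (iv) applies to column $u$. Let $K$ be a positive integer, to be chosen in Lemma 2.2. For each ordered pair $(u,v)$ of neighbors put

$$
z_{uv}=\min\{(x_u-x_v)^+,K\},\qquad \varphi_{uv}=\sum_{j=1}^{(x_u-x_v)^+}\min\{j,K\},
$$

and, summing over these $2|E|$ pairs, define

$$
F=\sum_{(u,v)}\big(2\varphi_{uv}-Mz_{uv}g_u\big).
$$

LEMMA 2.1. *For every $K$, we have $LF\le6|E|-M\sum_{(u,v)}z_{uv}g_u$.*

PROOF. Fix $(u,v)$, drop the subscripts, and let $s=\mathbf 1\{d_u=0\}$. A particle added to $u$ raises $\varphi$ by at most $z+1$, and a particle added to $v$ lowers it by exactly $z$. By (iii) and (iv),

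$$
L\varphi\le p_u(z+1)-p_vz\le1-Mzs. \tag{2.2}
$$

If $s=0$, a particle added to $u$ lowers $d_u$ by at least one, so $Qg\ge\delta g/\rho=2g$ by (ii). If $s=1$, then $g=1$. In both cases $Qg\ge2g-2s$. As $0<g\le1$ and $z$ changes by at most one in a step, $Q(zg)\ge zQg-1$. Hence

$$
L(zg)\ge zg-2zs-1. \tag{2.3}
$$

In twice (2.2) minus $M$ times (2.3) the terms containing $s$ cancel, leaving $L(2\varphi-Mzg)\le3-Mzg$. Now sum over $(u,v)$. $\square$

LEMMA 2.2. *If $K$ is large enough, then $LF\le-1$ outside a finite subset of $Y$.*

PROOF. Let $B=(6|E|+1)/M$, and define

$$
h_1=0,\qquad h_{k+1}=h_k+B\rho^{-n(h_k+1)}.
$$

These numbers do not depend on $K$; take $K>h_n$. Suppose that $LF(x)>-1$. By Lemma 2.1, $z_{uv}\le B/g_u$ for every pair $(u,v)$. Let

$$
S_k=\{u\in V:\max_i x_i-x_u\le h_k\}.
$$

These sets increase with $k$, and $S_1$ is nonempty. If $k<n$ and $S_k\ne V$, connectedness gives neighbors $u\in S_k$ and $v\notin S_k$. Then $d_u\le n(h_k+1)$, so

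$$
z_{uv}\le B\rho^{-n(h_k+1)}=h_{k+1}-h_k<K.
$$

Hence $x_u-x_v=z_{uv}\le h_{k+1}-h_k$, and $v\in S_{k+1}$. The sets therefore grow strictly until they fill $V$, and $S_n=V$. This says that $\max_i x_i-\min_i x_i\le h_n$, which holds for only finitely many $x\in Y$. $\square$

PROOF OF THEOREM 1.3. Fix $K$ as in Lemma 2.2. Since $\varphi_{uv}\ge(x_u-x_v)^+\ge Mz_{uv}g_u$ and $G$ is connected,

$$
F\ge\sum_{\{u,v\}\in E}|x_u-x_v|\ge\max_i x_i-\min_i x_i.
$$

In one step each summand of $F$ changes by at most $3K$, so $F$ changes by at most $b=6K|E|$. Let $\theta=1/(2b^2)$ and $W=e^{\theta F}$. By (2.1) and Lemma 2.2, $LW\le-\theta W/2$ outside a finite set. So $LW\le-\theta W/2+C$ everywhere, for some $C\ge0$, and Theorem 2.1 applies. $\square$

REMARK. As in [1], condition (iv) may be replaced by:

(iv′) If $x_i<x_j$ for all $j\sim i$, then $p_i(x)\ge p_j(x)+M$ for all $j\sim i$.

In the summand of $F$ indexed by $(u,v)$, use $d'_v=\sum_{w\sim v}(x_v-x_w+1)^+$ in place of $d_u$. When $d'_v>0$, a particle added to a neighbor $w$ with $x_w\le x_v$ lowers $d'_v$ by one, so the proof of Lemma 2.1 is unchanged. In Lemma 2.2, take $S_k=\{v:x_v-\min_i x_i\le h_k\}$ and an edge with $v\in S_k$, $u\notin S_k$.

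**3. Exponential decay in one dimension.** Here $L=Q-I$ is the generator of the Gates–Westcott model,

$$
Lf(x)=\sum_{i=1}^n r_i(x)\big(f(x+e_i)-f(x)\big),
$$

normalized as in the Example by $n\beta_2=1$. In particular $8\alpha=\beta_1\varepsilon^n$.

To treat both boundary conditions together, we extend the differences to all indices $j\le0$. In the periodic case, let $N=n$ and $\Delta_j=\Delta_{j+n}$. In the zero case, let $N=n-1$ and set $\Delta_j=0$ for $j\le0$. For $j\le N$, put

$$
q_j=\mathbf 1\{\Delta_j\le0\},\qquad V_j=\sum_{k\ge0}\varepsilon^k\Delta_{j-k}^+=\Delta_j^++\varepsilon V_{j-1}.
$$

3.1. *The drift computation.*

LEMMA 3.1. *For $1\le i\le N$, we have $LV_i\le\beta_1q_i-8\alpha$.*

PROOF. Let $1\le j\le N$. If $\Delta_j\ge0$, only the left neighbor of column $j$ can be higher than it, so $r_j=\beta_1(1-2\varepsilon q_{j-1})$. If $\Delta_j>0$, column $j+1$ has a higher neighbor, so $r_{j+1}\ge\beta_1$. Therefore

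$$
\begin{aligned}
L\Delta_j^+&=r_j\mathbf 1\{\Delta_j\ge0\}-r_{j+1}\mathbf 1\{\Delta_j>0\}\\
&\le\beta_1(1-2\varepsilon q_{j-1})-\beta_1(1-q_j)\\
&=\beta_1(q_j-2\varepsilon q_{j-1}).
\end{aligned}
$$

The resulting bound also holds for $j\le0$: by periodicity in the periodic case, and because it reads $0\le\beta_0$ in the zero case. Taking $j=i-k$, multiplying by $\varepsilon^k$ and summing over $k\ge0$, we get

$$
LV_i\le\beta_1\Big(q_i-\sum_{k\ge1}\varepsilon^kq_{i-k}\Big).
$$

At least one of $q_{i-1},\dots,q_{i-n}$ equals $1$. In the periodic case this is because $n$ consecutive differences add up to $0$, and in the zero case it is because $i-n\le0$. So the last sum is at least $\varepsilon^n$. $\square$

3.2. *Proof of Theorems 1.1 and 1.2.* Let

$$
W=\sum_{i=1}^Ne^{\alpha V_i}.
$$

In one step $V_i$ changes by at most $\sum_k\varepsilon^k\le2$, so (2.1) and Lemma 3.1 give

$$
Le^{\alpha V_i}\le\alpha e^{\alpha V_i}(\beta_1q_i-4\alpha).
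$$

If $q_i=1$, then $V_i=\varepsilon V_{i-1}\le V_{i-1}/2$. Also $e^{\alpha V_{i-1}}\le W$, even for $i=1$, since $V_0$ is either $V_n$ or $0$. Hence $q_ie^{\alpha V_i}\le\sqrt W$. Summing over $i$ and using $N\beta_1\le1$, we obtain

$$
LW\le-4\alpha^2W+\alpha\sqrt W\le-3\alpha^2W+\tfrac14. \tag{3.1}
$$

The dynamics is invariant under the reflection $\sigma(x_1,\dots,x_n)=(x_n,\dots,x_1)$, so $W\circ\sigma$ satisfies (3.1) too. Thus $\widehat W=W+W\circ\sigma$ satisfies

$$
L\widehat W\le-3\alpha^2\widehat W+\tfrac12.
$$

The reflection permutes $\Delta_1,\dots,\Delta_N$ and changes their signs. Since $V_i\ge\Delta_i^+$, it follows that $\widehat W\ge e^{\alpha|\Delta_i|}$ for $1\le i\le N$. In particular $\widehat W$ has finite sublevel sets in $Y$. Theorem 2.1 now gives positive recurrence and $\pi(\widehat W)\le1/(6\alpha^2)$, and Markov's inequality gives the tail bounds. $\square$

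REMARK. The two estimates in Theorem 3.1 of [1] also follow. Let $\mathrm P_0$ be the law of the process started from $(0,\dots,0)$. Averaging the bound on $Q^m\widehat W$ in Theorem 2.1 over a Poisson number of steps gives

$$
\sup_{t\ge0}\mathrm P_0(|\Delta_iX(t)|\ge k)\le(2n+\alpha^{-2})e^{-\alpha k},\qquad 1\le i\le N.
$$

For zero boundary conditions, let $\lambda=\varepsilon\alpha$ and consider the function $U=x_n+\varepsilon V_{n-1}$ of the heights. It changes by at most $2$ in a step. Since $r_n=\beta_1(1-2\varepsilon q_{n-1})$, Lemma 3.1 gives $LU\le\beta_1-8\lambda$. By (2.1), $Le^{\lambda U}\le\lambda(\beta_1-4\lambda)e^{\lambda U}$, so $\mathrm E_0e^{\lambda X_n(t)}\le e^{\lambda(\beta_1-4\lambda)t}$ and

$$
\mathrm P_0\big(X_n(t)\ge(\beta_1-2\lambda)t\big)\le e^{-2\lambda^2t}.
$$
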